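\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\acl}{acl}

\title[Proximity and strongly minimal Elekes--Szab\'o]{Proximity and the Elekes--Szab\'o theorem for strongly minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
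We prove the Elekes--Szab\'o theorem for strongly minimal sets under a hypothesis weaker than distality, and obtain the exponent $12/7+\eps$ for all structures interpretable in a real closed field. Over $\CC$ the bound is $O(n^{12/7})$, in place of $O(n^{11/6})$. The method also gives absolute exponents for complex varieties of any dimension and for valued fields with finite residue field.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

The notation $A\subseteq_n X$ means that $A\subseteq X$ and $|A|\le n$. For $F\subseteq X\times Y\times Z$ we put $F(A,B,C)=F\cap(A\times B\times C)$. Implied constants may depend on the structures and definable sets under consideration, but never on the finite sets being counted. Morley rank is written $\RM$, and we do not distinguish a structure from its expansion by imaginaries. Our reference for stability theory is \cite{Pil}.

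\begin{defn}
Let $X,Y,Z$ be definable sets of Morley rank $d$ in a sufficiently saturated structure $\CM$, and let $F\subseteq X\times Y\times Z$ be definable.
\begin{enumerate}
\item $F$ is \emph{cylindrical} if, after a permutation of the coordinates, it contains $I\times J$ with $I\subseteq X$ and $J\subseteq Y\times Z$ both infinite.
\item $F$ is \emph{fiber-algebraic of degree $s$} if any two coordinates of a triple in $F$ leave at most $s$ possibilities for the third.
\item $F$ is \emph{group-like} if, over some small set of parameters, there are a connected definable group $G$ of rank $d$, a triple $(a_1,a_2,a_3)\in F$ of rank $2d$, and $g_1,g_2,g_3\in G$ with $g_1g_2g_3=1$, such that each $g_i$ is interalgebraic with $a_i$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $Y,Z$ be definable in a structure $\CN$.
\begin{enumerate}
\item A formula $\theta(z;w)$ \emph{splits} a set $Z_0\subseteq Z$ if there is $c>0$ such that for every finite $C\subseteq Z_0$ with $|C|\ge2$, some instance of $\theta$ contains between $c|C|$ and $(1-c)|C|$ points of $C$.
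\item $\theta$ is \emph{laminar} if any two of its instances are nested or disjoint.
\item A finite set of formulas has \emph{density at most $\alpha$} on $Y$, where $\alpha\ge1$, if any $m$ instances of them cut $Y$ into $O(m^\alpha)$ nonempty atoms.
\end{enumerate}
\end{defn}

For example, if $Z$ carries a definable linear order, then $z\le w$ is laminar and splits $Z$. Our main result is the following.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\CM$ be sufficiently saturated, let $X,Y,Z$ be strongly minimal sets in $\CM$, and let $F\subseteq X\times Y\times Z$ be definable of Morley rank $2$. Suppose that $F$ is neither group-like nor cylindrical. Below, $A\subseteq_n X$, $B\subseteq_n Y$ and $C\subseteq_n Z$.
\begin{enumerate}[(a)]
\item Suppose that $\CM$ is interpretable in an NIP structure $\CN$ in which some formula $\theta$ splits $Z$. Then for some $\eps>0$,
\[|F(A,B,C)|=O(n^{2-\eps}).\]
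If $\theta$ is laminar and all finite sets of formulas of $\CN$ have density at most $\alpha$ on $Y$, one can take $\eps=1/(5\alpha+1)$.
\item If $\CM$ is interpretable in a real closed field, then for every $\eps>0$,
\[|F(A,B,C)|=O_\eps(n^{12/7+\eps}).\]
\item If $\CM$ is the field $\CC$ and $X=Y=Z=\CC$, then
\[|F(A,B,C)|=O(n^{12/7}).\]
More precisely,
\[|F(A,B,C)|=O\bigl((|A||B||C|)^{4/7}+|A|^{1/2}(|B|+|C|)+|A|\bigr).\]
\item Suppose that $X=Y=Z$ is the universe of an algebraically closed field $\CM$, of any characteristic. If $A,B,C$ lie in a subfield $K_0$ having a valuation with finite residue field, then
\[|F(A,B,C)|=O_{K_0}(n^{9/5}).\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:distal}
Chernikov and Starchenko \cite{CS}, generalizing Elekes and Szab\'o \cite{ES}, proved a bound $O(n^{2-\eps})$ when $\CM$ is interpretable in a distal structure. Chernikov, Peterzil and Starchenko \cite{CPS} extended this to higher arity and dimension. In both papers $\eps$ depends on the size of a distal cell decomposition.

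Part (a) contains the theorem of \cite{CS}. Indeed, distal structures are NIP. The distal cutting lemma \cite[Theorem 3.2]{CGS}, applied to equality on $Z$ with $r=2$, covers $Z$ by $O(1)$ uniformly definable sets, each containing at most $\max(1,|C|/2)$ points of $C$. The one containing the most points splits $C$. (Sets of size two are split by equality, and two formulas can be coded by one.) Part (a) also applies to any NIP structure with a definable linear order on $Z$, distal or not.
\end{rem}

\begin{rem}
Over $\CC$ the best previous exponent was $11/6$, due to Raz, Sharir and de Zeeuw \cite{RSZ}. Solymosi and Zahl \cite{SZ} obtained $12/7$ for $A,B,C\subseteq\RR$, using the order of the real line. Part (c) removes the restriction to real sets, and part (b) shows that, up to $\eps$, the same exponent holds whatever the real dimensions of $X,Y,Z$ are.
\end{rem}

\begin{rem}
Part (d) applies to $\mathbb F_q((t))$ and to finitely generated fields of positive characteristic. For such fields Bays and Martin \cite{BM} proved an Elekes--Szab\'o theorem with a saving that depends on the residue field. Tartarotti \cite{Tar} removed this dependence from the underlying incidence bounds, with a saving that depends on the complexity of the relation. The exponent in (d) depends on neither.
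\end{rem}

The argument is not limited to rank one. A subset of an irreducible variety $X$ is in \emph{$(\Delta,\nu)$-general position} if each proper subvariety of $X$ of degree at most $\Delta$ contains at most $\nu$ of its points.

\begin{thm}\label{thm:dim}
Let $X,Y,Z$ be irreducible complex affine varieties of dimension $d$, and let $F\subseteq X\times Y\times Z$ be constructible, fiber-algebraic and not group-like. There is $\Delta$ such that, for all $\nu$, all $\eps>0$, and all $A\subseteq_nX$, $B\subseteq_nY$, $C\subseteq_nZ$ in $(\Delta,\nu)$-general position,
\[|F(A,B,C)|=O_{\nu,\eps}(n^{9/5+\eps}).\]
\end{thm}

Some power saving in this setting goes back to \cite{ES}; see also \cite{BB}. The explicit saving in \cite{CPS} decreases with $d$, whereas ours does not.

\begin{rem}
Two natural statements remain unproved. First, the best lower bound we know is $n^{3/2}$ \cite{MRWZ}, and we do not decide whether $3/2$ is the correct exponent; for real sets we do not improve on \cite{SZ}. Second, we do not know whether $\eps$ in part (a) can be taken absolute, even for distal $\CN$.
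\end{rem}

The proofs follow the proximity method of \cite{SZ}: one counts pairs of triples with the same first coordinate, but only pairs whose other coordinates are close. For us, ``close'' means lying in the same part of a suitable partition. Section~\ref{sec:bounds} contains the incidence bounds, including a Szemer\'edi--Trotter theorem for semialgebraic pseudoplanes of any dimension. Section~\ref{sec:reduce} uses the group configuration theorem to reduce everything to the existence of good partitions, and Section~\ref{sec:part} constructs them.

\section{Bounds for pseudoplanes}\label{sec:bounds}

\subsection{The Cauchy--Schwarz bound}
For $E\subseteq U\times V$ let $E_u\subseteq V$ and $E^v\subseteq U$ denote the fibers, and write $E(\Pi,\Lambda)=E\cap(\Pi\times\Lambda)$.

\begin{defn}
We call $E$ an \emph{$s$-pseudoplane} if for every $(u,v)\in E$,
\begin{itemize}
\item at most $s$ points $u'\in E^v$ satisfy $|E_u\cap E_{u'}|>s$, and
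\item at most $s$ points $v'\in E_u$ satisfy $|E^v\cap E^{v'}|>s$.
\end{itemize}
\end{defn}

The fibers are not required to be infinite. Every subset of an $s$-pseudoplane is an $s$-pseudoplane, and an $s$-pseudoplane contains no $K_{s+1,s+1}$.

\begin{lem}\label{lem:kst}
If $E$ is an $s$-pseudoplane and $\Pi,\Lambda$ are finite, then
\[|E(\Pi,\Lambda)|=O_s(|\Pi||\Lambda|^{1/2}+|\Lambda|),\]
and likewise with $\Pi$ and $\Lambda$ exchanged.
\end{lem}
\begin{proof}
Let $I=|E(\Pi,\Lambda)|$. There are at least $I^2/|\Lambda|$ triples $(u,v,u')$ with $v\in\Lambda$ and $u,u'\in E^v\cap\Pi$. At most $sI$ of them have $|E_u\cap E_{u'}|>s$, and at most $s|\Pi|^2$ do not.
\end{proof}

\subsection{Semialgebraic pseudoplanes}
A subset of $\RR^e$ has \emph{complexity at most $t$} if $e\le t$ and it is a Boolean combination of at most $t$ polynomial inequalities of degree at most $t$. Sets defined from such sets by a fixed formula have complexity $O_t(1)$, and the finite ones have $O_t(1)$ points.

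\begin{fact}\label{fact:sa}\leavevmode
\begin{enumerate}
\item \cite{GK} For finite $S\subseteq\RR^e$, $e\ge1$, and an integer $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that $\{f\ne0\}$ has $O_e(D^e)$ connected components (\emph{cells}), each containing $O_e(|S|/D^e)$ points of $S$.
\item \cite{BaBa} Let $W$ be a real algebraic set of complexity at most $t$ and dimension at most $\beta$, and let $f_1,\dots,f_4$ have degree at most $D$. The subsets of $W$ defined by prescribing the signs of the $f_i$ have $O_t(D^\beta)$ connected components in total. Passing to the Zariski closure, a semialgebraic set of complexity at most $t$ and dimension at most $\beta$ meets $O_t(D^\beta)$ cells of $f_1$.
\item (Cell decomposition.) A semialgebraic set of complexity at most $t$ and dimension at most $e$ is a union of $O_t(1)$ sets of complexity $O_t(1)$, each of which is mapped injectively to $\RR^e$ by a coordinate projection.
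\end{enumerate}
\end{fact}

The next proof uses the constant-degree partitioning of Solymosi and Tao \cite{ST}. A dimension count replaces their transversality hypothesis.

\begin{thm}\label{thm:st}
Let $E\subseteq\RR^a\times\RR^b$ be a $t$-pseudoplane of complexity at most $t$. If $|\Pi|=m$, $|\Lambda|=n$ and $\eps>0$, then
\[|E(\Pi,\Lambda)|=O_{t,\eps}(m^{2/3}n^{2/3+\eps}+m+n).\]
\end{thm}
\begin{proof}
We argue for all $t$ at once, by induction on $a+b$ and then on $i=\dim E$. The cases $a=0$, $b=0$ and $E=\emptyset$ are trivial. By Fact~\ref{fact:sa}(3), the induction hypothesis covers all pairs whose first coordinate lies in a set of bounded complexity and dimension less than $a$, and similarly for the second coordinate.

\emph{Step 1: the dimension of the fibers.} The sets $\{u:\dim E_u>i-a\}$ and $\{v:\dim E^v>i-b\}$ have dimensions less than $a$ and $b$ respectively. We discard the pairs lying over them. If the dimension of $E$ drops, we are done by induction. So we may assume that $\dim E=i$, and that
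\[\dim E_u\le i-a,\qquad \dim E^v\le i-b\qquad\text{for all }u,v.\]
If $i\le b$, the fibers $E^v$ are finite and $|E(\Pi,\Lambda)|=O(n)$. Suppose $i>b$. The points $v$ with $\dim E^v=i-b$ form a set of dimension $b$. For such $v$, each $u\in E^v$ has at most $t$ partners $u'\in E^v$ with $|E_u\cap E_{u'}|>t$. Hence
\[\{(u,u',v):u,u'\in E^v,\ |E_u\cap E_{u'}|\le t\}\]
has dimension $b+2(i-b)$. Its projection to $\RR^a\times\RR^a$ has finite fibers, so $2i-b\le2a$. Therefore
\begin{equation}\label{eq:half}
\dim E_u\le i-a\le b/2\qquad\text{for all }u.
\end{equation}

\emph{Step 2: partitioning.} We show by induction on $n$ that $|E(\Pi,\Lambda)|\le K(m^{2/3}n^{2/3+\eps}+m+n)$. The constants $D$, $n_0$, $K$ will be chosen large, in this order. If $n\le n_0$, $n\le m^{1/2}$ or $m\le n^{1/2}$, the bound is trivial or follows from Lemma~\ref{lem:kst}. Otherwise $m,n\le(mn)^{2/3}$.

Apply Fact~\ref{fact:sa}(1) to $\Lambda$ with degree $D$, and put $r=D^b$. Let $n_j=O(n/r)$ be the number of points of $\Lambda$ in the $j$th cell, so that $n_j<n$. Let $m_j$ be the number of $u\in\Pi$ such that $E_u$ meets this cell. By \eqref{eq:half} and Fact~\ref{fact:sa}(2), $\sum m_j=O(mr^{1/2})$. There are $O(r)$ cells, so H\"older's inequality gives
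\[\sum_j m_j^{2/3}n_j^{2/3+\eps}=O\bigl(r^{1/3}(mr^{1/2})^{2/3}(n/r)^{2/3+\eps}\bigr)=O(r^{-\eps}m^{2/3}n^{2/3+\eps}).\]
The zero set has dimension less than $b$, so it contributes at most $K_Dm^{2/3}n^{2/3+\eps}$, with $K_D$ independent of $K$. Altogether
\[|E(\Pi,\Lambda)|\le\bigl(K\cdot O(r^{-\eps}+r^{1/2}n^{-\eps})+K_D\bigr)m^{2/3}n^{2/3+\eps},\]
where the implied constant depends only on $t$ and $\eps$. This closes the induction.
\end{proof}

To avoid the loss of $n^\eps$ in Theorem~\ref{thm:main}(c), and only there, we use the characteristic zero case of a theorem of Le Quang-Ham, proved by the method of Lewko \cite{Lew}.

\begin{fact}[{\cite[Theorem 1.1]{Le}}]\label{fact:le}
Let $E\subseteq\CC^2\times\CC^2$ be constructible and $K_{k,k}$-free. If $|\Pi|=m$ and $|\Lambda|=n$, then $|E(\Pi,\Lambda)|=O_{E,k}((mn)^{2/3}+m+n)$.
\end{fact}

\section{Reducing the Main Theorem to a partition problem}\label{sec:reduce}

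\subsection{Fiber-algebraic relations}
Consider first the setting of Theorem~\ref{thm:main}. As in \cite[Section 3]{CS}, we pass to the structure induced on $X,Y,Z$, which has finite Morley rank. Only finitely many pairs $(a,b)$ have an infinite fiber in $F$. Otherwise countably many cofinite fibers would have an infinite intersection, by saturation, and $F$ would be cylindrical. The same holds for the other two pairs of coordinates. Deleting the triples over these pairs changes $|F(A,B,C)|$ by $O(|A|+|B|+|C|)$ and leaves a fiber-algebraic relation. Both theorems therefore fall under the following assumption.

\begin{ass}
Either $d=1$ and $X,Y,Z$ are strongly minimal, or they are irreducible complex varieties of dimension $d$. The relation $F$ is fiber-algebraic of degree $s$ and is not group-like. All these sets are defined over $\emptyset$.
\end{ass}

In both cases Morley rank is additive and definable on products of $X,Y,Z$.

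\subsection{Rectangles}
A \emph{rectangle} is a tuple $(x_1,x_2,z_1,z_2,\bar y)$, where $\bar y=(y_{ij})_{i,j\in\{1,2\}}$ and $(x_i,y_{ij},z_j)\in F$ for all $i,j$. Such configurations were used for the same purpose in \cite{Tao,RSZ}. Let $X(\bar y)$ be the set of all $x_1$ that occur in a rectangle together with $\bar y$. Call $\bar y$ \emph{degenerate} if $\RM(X(\bar y))=d$. Let $D_0\subseteq X^2\times Z^2$ be the definable set of tuples that extend to a rectangle with $\bar y$ degenerate.

We use Hrushovski's group configuration theorem in the following form; see \cite[Chapter 5]{Pil} and \cite[Section 3]{BB}.

\begin{fact}\label{fact:gc}
Suppose that six elements of rank $d$ are the intersection points of four lines in general position. Assume that each of three collinear points is algebraic over the other two, and that any three non-collinear points are independent. Then, over a small set independent from the six elements, the points on any given line are respectively interalgebraic with elements $g_1,g_2,g_3$ of a connected definable group of rank $d$, where $g_1g_2g_3=1$.
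\end{fact}

The canonical base argument below is a variant of those in \cite{CS,BB}.

\begin{lem}\label{lem:rect}
$\RM(D_0)<4d$.
\end{lem}
\begin{proof}
Otherwise there is a rectangle of rank $4d$ with $\bar y$ degenerate. Every rectangle is algebraic over $(x_1,y_{11},y_{12},y_{21})$, so $\RM(\bar y)\ge3d$. Choose a new rectangle with the same $\bar y$ and with $\RM(x_1/\bar y)=d$. Its rank is at least $4d$, and it is algebraic over $(x_1,x_2,z_1,z_2)$. Hence these four elements are independent of rank $d$, and $\RM(\bar y)=3d$.

Put $q_i=(y_{i1},y_{i2})$ and $\ell=(z_1,z_2)$. Each of the tuples $(x_i,q_i)$, $(y_{ij},\ell)$, $(z_j,q_i)$ and $(q_i,\ell)$ is interalgebraic with $(x_i,\ell)$, and so has rank $3d$. It follows that
\[\RM(\ell/q_1)=\RM(\ell/q_2)=d=\RM(\ell/q_1q_2).\]
Thus the canonical base $t$ of the strong type of $\ell$ over $q_1q_2$ lies in $\acl(q_1)\cap\acl(q_2)$, and $\RM(\ell/t)=d$. Since $q_i\in\acl(x_i\ell)$, the tuples $q_1,q_2$ are independent over $\ell$. Hence $t\in\acl(\ell)$, and $\RM(t)=d$.

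Consider the four lines
\[\{x_1,y_{11},z_1\},\quad\{x_1,y_{12},z_2\},\quad\{t,y_{11},y_{12}\},\quad\{t,z_1,z_2\}.\]
The element $t$ is independent from each $y_{1j}$, because $y_{1j}$ is independent from $\ell$. It is independent from each $z_j$, because $z_j$ is independent from $q_1$. So on each line any point is algebraic over the other two. Consequently all six points are algebraic over any three non-collinear ones. As their total rank is $3d$, any such three are independent. By Fact~\ref{fact:gc}, $F$ is group-like, a contradiction.
\end{proof}

\subsection{The pseudoplane \texorpdfstring{$E$}{E}}
Define successively:
\begin{itemize}
\item $D_1$, the set of $(x_1,z_1,z_2)$ over which the fiber of $D_0$ has rank $d$;
\item $D_2$, the set of $(x_1,z_1)$ over which the fiber of $D_1$ has rank $d$;
\item $D_3$, the set of $x_1$ over which the fiber of $D_2$ has rank $d$.
\end{itemize}
By Lemma~\ref{lem:rect} and additivity, $\RM(D_i)<(4-i)d$. Exchanging $Y$ and $Z$ gives sets $D_0',\dots,D_3'$.

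Call the following sets \emph{thin}: the sets $X(\bar y)$ for non-degenerate $\bar y$, the fibers of $D_i$ over points outside $D_{i+1}$ for $i=0,1,2$, the set $D_3$, and the analogous sets with $Y$ and $Z$ exchanged. They have rank less than $d$ and lie in finitely many definable families.

Fix $X_*\subseteq X$, $Y_*\subseteq Y$, $Z_*\subseteq Z$, each having at most $\nu$ points in every thin set. In the strongly minimal case thin sets are uniformly finite, and we take $X_*=X$, $Y_*=Y$, $Z_*=Z$. In Theorem~\ref{thm:dim} we choose $\Delta$ so that every thin set lies in a proper subvariety of degree at most $\Delta$, and we take $X_*=A$, $Y_*=B$, $Z_*=C$. From now on implied constants may depend on $\nu$.

A triple $(a,b,c)\in F(X_*,Y_*,Z_*)$ is \emph{good} if $(a,c)\notin D_2$ and $(a,b)\notin D_2'$. Two triples $(a,b,c)$ and $(a,b',c')$ of $F(X_*,Y_*,Z_*)$ form a \emph{good pair} if $(a,c,c')\notin D_1$ and $(a,b,b')\notin D_1'$. The definitions give at once:
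\begin{enumerate}[(i)]
\item all but $O(|A|+|B|+|C|)$ triples of $F(A,B,C)$ are good;
\item a good triple forms a good pair with all but $O(1)$ of the triples of $F(X_*,Y_*,Z_*)$ that have the same first coordinate.
\end{enumerate}
Let $E\subseteq Y^2\times Z^2$ consist of all $((b,b'),(c,c'))$ arising from a good pair, and call its common first coordinate $a$ a \emph{witness}. In the strongly minimal case $E$ is definable and does not depend on $A,B,C$.

\begin{claim}
$E$ is a $\nu s^2$-pseudoplane.
\end{claim}
\begin{proof}
Let $(q,\ell)\in E$ have witness $a$, and let $(q',\ell)\in E$ have witness $a'$. Then $(a,a',\ell,q,q')$ is a rectangle. If $(q,q')$ is degenerate, then $(a,a',\ell)\in D_0$. Since $(a,\ell)\notin D_1$, there are at most $\nu$ such $a'$, and so at most $\nu s^2$ such $q'$.

If $(q,q')$ is not degenerate and $\ell'\in E_q\cap E_{q'}$, then a witness for $(q,\ell')$ lies in the thin set $X(q,q')$. So $|E_q\cap E_{q'}|\le\nu s^2$. The other condition is symmetric.
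\end{proof}

\subsection{Counting close pairs}
Let $P\subseteq F(A,B,C)$ be a set of good triples. Let $(B_i)$ and $(C_j)$ be families of disjoint subsets of $B$ and $C$, covering the second and third coordinates of the triples in $P$. A \emph{box} is a set $\{a\}\times B_i\times C_j$. Let $L$ be the number of boxes that meet $P$, and put
\[\Pi=\bigcup_iB_i\times B_i,\qquad\Lambda=\bigcup_jC_j\times C_j.\]
Note that $|\Pi|\le|B|\max|B_i|$ and $|\Lambda|\le|C|\max|C_j|$.

\begin{prop}\label{prop:pairs}
We have $|P|^2/L=O(|P|+|E(\Pi,\Lambda)|)$. In particular, there is a constant $\kappa\ge1$ such that $|P|=O(|E(\Pi,\Lambda)|)$ whenever $|P|\ge\kappa L$.
\end{prop}
\begin{proof}
By Cauchy--Schwarz, at least $|P|^2/L$ ordered pairs of triples from $P$ lie in a common box. By (ii), all but $O(|P|)$ of these pairs are good. Each good pair gives an element of $E(\Pi,\Lambda)$, and each element arises at most $s$ times.
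\end{proof}

It remains to find partitions with small parts for which few boxes meet $P$.

\section{Constructing the partitions}\label{sec:part}

Throughout, $P$ denotes the set of all good triples in $F(A,B,C)$, unless stated otherwise. By (i) it suffices to bound $|P|$, and we assume $P\ne\emptyset$.

\subsection{NIP structures}
Suppose that $\theta(z;w)$ splits $Z_0\subseteq Z$, with constant $c$. If $\theta$ is laminar, put $\gamma=1$ and let $\Phi$ consist of the formulas
\[\exists^{\ge j}z\,\bigl(F(x,y,z)\wedge\theta(z;w)\bigr),\qquad 1\le j\le s.\]
Otherwise put $\gamma=s$ and let $\Phi$ consist of the $2^s$ formulas
\[\exists z\,\bigl(F(x,y,z)\wedge\theta_1(z;w_1)\wedge\dots\wedge\theta_s(z;w_s)\bigr),\qquad\theta_i\in\{\theta,\neg\theta\}.\]
We regard $y$ as the object variable in $\Phi$.

\begin{lem}\label{lem:split}
Let $C\subseteq_nZ_0$ and $1\le r\le n$. There are $O(r)$ instances of $\theta$ each of whose atoms contains at most $n/r$ points of $C$. Moreover, there is a set $\Psi$ of $O(r^\gamma)$ formulas $\psi(y;x)$, obtained from $\Phi$ by fixing the $w$-variables, with the following property: the truth values of $\psi(b;a)$ for $\psi\in\Psi$ determine at most $s+1$ atoms that together contain $\{z:F(a,b,z)\}$.
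\end{lem}
\begin{proof}
Starting from $C$, split every part with more than $n/r$ points. Each part produced has more than $cn/r$ points, so at most $r/c$ splits occur. Let $\Psi$ be obtained by substituting the parameters used, in all possible ways.

If $\theta$ is laminar, the truth values give the number of points of the fiber in each instance. They therefore give the number in each atom, apart from the atom outside all instances.

In the other case, suppose that a point $z$ of the fiber over $(a,b)$ lies in an atom that misses the fiber over $(a,b')$. For each of the at most $s$ points of the latter fiber, choose an instance separating it from $z$. This yields a formula of $\Psi$ that is true of $(b;a)$ and false of $(b';a)$.
\end{proof}

\begin{fact}[Packing lemma; \cite{Hau}, {\cite[Section 5.3]{Mat}}]\label{fact:pack}
Let $\mathcal S$ be a family of subsets of a finite set $\Omega$, having $O(m^\alpha)$ traces on every $m$ points. For $0<\delta<1$ there are $O(\delta^{-\alpha})$ members of $\mathcal S$ such that each member of $\mathcal S$ differs from one of them in at most $\delta|\Omega|$ points.
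\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By the Sauer--Shelah lemma, $\Phi$ has density at most $\alpha$ on $Y$ for some $\alpha$. Write $|P|=n^2/\lambda$, so that $\lambda\ge1/s$. We show that
\begin{equation}\label{eq:goal}
n=O\bigl(\lambda^{(4\gamma+1)\alpha+1}\bigr),
\end{equation}
which proves both assertions. Put $r=K\lambda^4$, where $K$ is a large constant. If $r>n$, then \eqref{eq:goal} holds. Otherwise apply Lemma~\ref{lem:split}, and let the $C_j$ be the traces of the atoms on $C$.

To $b\in B$ attach the set $S_b=\{(a,\psi)\in A\times\Psi:\psi(b;a)\text{ holds}\}$. Apply Fact~\ref{fact:pack} with $\delta=1/(2s\lambda|\Psi|)$. This gives
\[T=O\bigl((\lambda r^\gamma)^\alpha\bigr)=O\bigl(\lambda^{(4\gamma+1)\alpha}\bigr)\]
centers in $B$, and assigns to each $b$ a center $b^*$ with $|S_b\triangle S_{b^*}|\le n/(2s\lambda)$. If $T>n$, then \eqref{eq:goal} holds. Otherwise divide $B$ into at most $2T$ parts $B_i$ of size at most $2n/T$, with $b^*$ constant on each part.

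Delete $(a,b,c)$ from $P$ if $S_b$ and $S_{b^*}$ differ somewhere over $a$. At most $n\cdot s\cdot n/(2s\lambda)=|P|/2$ triples are deleted. By Lemma~\ref{lem:split}, the remaining triples with given $a$ and $B_i$ meet at most $s+1$ of the sets $C_j$. So they lie in $O(nT)$ boxes. We also have $|\Pi|\le2n^2/T$ and $|\Lambda|\le n^2/r$. Proposition~\ref{prop:pairs} and Lemma~\ref{lem:kst} now give
\[\frac{n^3}{\lambda^2T}=O\Bigl(\frac{n^2}{\lambda}+\frac{n^3}{Tr^{1/2}}+\frac{n^2}{r}\Bigr),\]
with an implied constant independent of $K$. For large $K$ the middle term is absorbed by the left side, and $r\ge\lambda$. Hence $n=O(\lambda T)$, which is \eqref{eq:goal}.
\end{proof}

The proof used NIP only for the formulas in $\Phi$.

\subsection{Valued fields}
As in \cite{BM}, we work in an algebraically closed valued field and use the finite residue field to bound the branching of balls.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
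We may assume that $K_0$ is infinite. Let $q$ be the size of its residue field, and extend the valuation to $\CM$. Let $\theta$ be the laminar formula defining open balls.

This formula splits $K_0$. Indeed, let $S\subseteq K_0$ be finite with $|S|\ge2$. Take a minimal set of the form $S\cap(\text{closed ball})$ having more than $|S|/2$ points. It is covered by at most $q$ open balls of radius equal to its diameter. By minimality each of these contains at most $|S|/2$ points of $S$, and one contains at least $|S|/(2q)$.

By \cite{Hol} and compactness, the instances of a formula in one field variable are Boolean combinations of boundedly many balls. Since $m$ balls have at most $m+1$ atoms, every finite set of such formulas has density at most $1$.

Put $k=|P|/n\le sn$ and $r=k/K$, with $K$ a large constant. If $r<1$, then $|P|=O(n)$. Otherwise apply Lemma~\ref{lem:split} to both $B$ and $C$, obtaining parts of size at most $n/r$. For fixed $a$, the $O(r)$ balls used for $B$ and the $O(r)$ formulas $\psi(y;a)$ cut the field into $O(r)$ atoms. Each atom determines $B_i$ and leaves at most $s+1$ choices for $C_j$. Thus $L=O(nr)$, and $|P|\ge\kappa L$ for large $K$. By Proposition~\ref{prop:pairs} and Lemma~\ref{lem:kst},
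\[nk=O\bigl((n^2/k)^{3/2}\bigr),\]
so $k=O(n^{4/5})$.
\end{proof}

\subsection{Semialgebraic relations}
We partition $B$ and $C$ by repeated polynomial partitioning. Points may accumulate on the zero sets. When they do, we pass to a lower dimension and raise the degree on both sides.

\begin{lem}\label{lem:prox}
Let $F$ be a fiber-algebraic semialgebraic relation, and let $\eps>0$. There is $K\ge1$, depending only on $\eps$ and the complexity of $F$, with the following property. For all $A,B,C$ of size at most $n$, all $P\subseteq F(A,B,C)$ and all $r\ge1$, there are $P'\subseteq P$ and families $(B_i)$, $(C_j)$ as in Section~\ref{sec:reduce} for $P'$ such that
\begin{enumerate}
\item $|P'|\ge|P|/(Kr^\eps)$;
\item all $B_i$ and $C_j$ have at most $\max(1,Kn/r)$ points;
\item at most $Kr^{1+\eps}n$ boxes meet $P'$.
\end{enumerate}
\end{lem}
\begin{proof}
A \emph{system of type $(e,e',t)$} consists of a finite set $P$ of triples, families $(B_i)$ and $(C_j)$ as above, and injections $B_i\to\RR^e$ and $C_j\to\RR^{e'}$. We require that, for each box, the image in $\RR^e\times\RR^{e'}$ of the triples of $P$ in that box lie in a semialgebraic set of complexity at most $t$ whose two projections have finite fibers. Such a set has dimension at most $\min(e,e')$.

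Let $w$ be the largest size of a part, and let $L$ be the number of boxes meeting $P$. We prove, by induction on $e+e'$ and for all $t$, that one can pass to a subset $P'$ and to new parts such that
\[|P'|\ge|P|/(Kr^\eps),\qquad w'\le\max(1,Kw/r),\qquad L'\le Kr^{1+\eps}L,\]
where $K=K(e,e',t,\eps)$. The lemma follows by starting with the single parts $B$ and $C$.

If $e=0$ or $e'=0$, each box contains $O_t(1)$ triples, and we divide all parts into singletons.

Otherwise fix a large constant $\rho$. Apply Fact~\ref{fact:sa}(1) to each $B_i$ with degree $\lfloor\rho^{1/e}\rfloor$, and to each $C_j$ with degree $\lfloor\rho^{1/e'}\rfloor$. Every cell contains at most $w/\sigma$ points of its part, where $\sigma=\rho/O_{e,e'}(1)$. For a given box, the product of the two polynomials has degree at most $2\rho^{1/\min(e,e')}$. By Fact~\ref{fact:sa}(2), the triples of the box therefore meet $O_t(\rho)$ products of two cells. Choose $\rho$ so large that this number is at most $\sigma^{1+\eps}$ and that $\sigma^\eps\ge3$. There are two cases.

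\emph{Case 1: at least a third of the triples have both coordinates off the zero sets.} Keep these triples, and divide each part along the cells. The type is unchanged. The number $w$ is divided by at least $\sigma$, the number $L$ is multiplied by at most $\sigma^{1+\eps}$, and $|P|$ is divided by at most $\sigma^\eps$.

\emph{Case 2: otherwise.} By symmetry, assume that at least a third of the triples have their second coordinate on the zero set of its part. By Fact~\ref{fact:sa}(3), each zero set is a union of $O_\rho(1)$ pieces that project injectively to $\RR^{e-1}$. In each $B_i$ keep only the piece carrying the most triples. Restricting and projecting the semialgebraic sets gives a system of type $(e-1,e',t')$, where $t'$ is bounded in terms of $t$ and $\rho$. Here $w$ and $L$ do not increase, and $|P|$ is divided by $O_\rho(1)$.

Repeat this step for as long as Case 1 occurs. If it has occurred $h$ times with $r/\sigma<\sigma^h\le r$, we stop, and the required bounds hold with $K\ge\sigma$. If Case 2 occurs earlier, after $h$ steps, we finish by the induction hypothesis with $r/\sigma^h$ in place of $r$.
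\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:dim}]
For fixed complexities and sizes, Theorem~\ref{thm:st} and Lemma~\ref{lem:prox} are first-order statements, so they hold over every real closed field. Real closed fields eliminate imaginaries. Hence in Theorem~\ref{thm:main}(b) we may regard $F$ and $E$ as semialgebraic. In Theorem~\ref{thm:dim}, $F$ becomes semialgebraic on identifying $\CC$ with $\RR^2$.

Put $k=|P|/n\le sn$, take $K$ from Lemma~\ref{lem:prox}, and define $r$ by $\kappa K^2r^{1+2\eps}=k$. If $r<1$, then $|P|=O(n)$. Otherwise the lemma gives $P'$ with $|P'|\ge\kappa L$, and
\[|\Pi|,|\Lambda|=O(n^2/r)=O(n^{2+2\eps}/k).\]
By Proposition~\ref{prop:pairs}, $nk=O(n^\eps|E(\Pi,\Lambda)|)$.

In the strongly minimal case, Theorem~\ref{thm:st} gives
\[nk=O\bigl(n^{O(\eps)}(n^2/k)^{4/3}\bigr),\quad\text{so}\quad k=O(n^{5/7+O(\eps)}).\]
For varieties, Lemma~\ref{lem:kst} gives
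\[nk=O\bigl(n^{O(\eps)}(n^2/k)^{3/2}\bigr),\quad\text{so}\quad k=O(n^{4/5+O(\eps)}).\]
Since $\eps$ is arbitrary, both results follow.
\end{proof}

\subsection{The complex field}
In the real plane, a single partition of high degree suffices, because its zero set can be cut into arcs.

\begin{lem}\label{lem:cx}
Let $B,C\subseteq\CC$ be finite and let $1\le r\le\min(|B|,|C|)$. There are partitions $(B_i)$ of $B$ and $(C_j)$ of $C$, with $|B_i|\le|B|/r$ and $|C_j|\le|C|/r$, having the following property. Every algebraic set $\Gamma\subseteq\CC^2$ of degree at most $t$, whose two projections have finite fibers, meets $O_t(r)$ of the products $B_i\times C_j$.
\end{lem}
\begin{proof}
Identify $\CC$ with $\RR^2$. By Fact~\ref{fact:sa}(1), choose a squarefree polynomial $f$ of degree $O(r^{1/2})$ whose cells contain at most $|B|/r$ points of $B$ each. Let $f'$ be its derivative in a generic direction, so that $\{f=f'=0\}$ is finite.

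Consider the connected components of the sign conditions on $(f,f')$. Each is a subset of a cell, a single point, or an open arc which is a graph over an interval, by the implicit function theorem. Along each arc, mark every $(\lfloor|B|/r\rfloor+1)$st point of $B$. At most $r$ points are marked. Divide the arcs into the marked points and the open arcs between them. We obtain a partition of $\CC$ into \emph{regions}, each containing at most $|B|/r$ points of $B$. Do the same for $C$, with polynomials $g,g'$.

The set $\Gamma$ has real dimension at most $2$. By Fact~\ref{fact:sa}(2), the signs of $f(y)$, $f'(y)$, $g(z)$, $g'(z)$ divide it into $O_t(r)$ connected semialgebraic sets $W$. Let $S$ be the set of points of $\Gamma$ with a marked coordinate, so that $|S|=O_t(r)$.

On each $W$, the pair of regions containing $(y,z)$ is locally constant off $S$, and it takes at most $9$ values near each point of $S$. If $W$ meets $S$, then by connectedness every component of $W\setminus S$ has a point of $W\cap S$ in its closure. So $W$ meets at most $1+9|W\cap S|$ products of regions. Summing over $W$ proves the lemma.
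\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $k=|P|/|A|$, so that $k\le s\min(|B|,|C|)$. Let $r=k/K$, with $K$ a large constant. If $r<1$, then $|P|=O(|A|)$. Otherwise take the partitions of Lemma~\ref{lem:cx}.

For each $a$, the Zariski closure of $\{(y,z):F(a,y,z)\}$ has bounded degree. It contains no horizontal or vertical line, because $F$ is fiber-algebraic. Hence $L=O(|A|r)$, and $|P|\ge\kappa L$ for large $K$. The relation $E$ is constructible and contains no $K_{m,m}$ for some $m$. By Proposition~\ref{prop:pairs} and Fact~\ref{fact:le},
\[|P|=O\biggl(\Bigl(\frac{|B|^2|C|^2}{k^2}\Bigr)^{2/3}+\frac{|B|^2+|C|^2}{k}\biggr).\]
Substituting $k=|P|/|A|$ gives
\[|P|=O\bigl((|A||B||C|)^{4/7}+|A|^{1/2}(|B|+|C|)\bigr).\]
Adding the $O(|A|+|B|+|C|)$ triples discarded in Section~\ref{sec:reduce} completes the proof.
\end{proof}

\end{document}
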